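\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,authoryear]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cour}[1]{[\![ #1 ]\!]}
\newcommand{\lie}{\pounds}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\begin{document}
\title{On the Existence and Classification of the Gerstenhaber Algebras
of Multi-Dirac Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vankerschaver, Yoshimura and Leok proved that the sections of an integrable
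multi-Dirac structure form a Gerstenhaber algebra. We replace their hypotheses
by necessary and sufficient ones: a module of sections of
$TZ \oplus \bigwedge^n(T^\ast Z)$ is the degree-one part of a Gerstenhaber
algebra for the multi-Courant operations if and only if it is isotropic and
involutive. We deduce that every higher-order Dirac structure, regular or not,
extends to an integrable multi-Dirac structure, as Zambon expected. For
$n \ge 2$ we then find normal forms for these structures near every point and
classify the germs of their Gerstenhaber algebras. Apart from dimensions, the
only invariant is the contact class of a function of $n+1$ variables. Finally,
we show that the Gerstenhaber products are the brackets of an
$L_\infty$-algebra which contains the admissible forms of all degrees.
\end{abstract}

\section{Introduction}

The bracket of \cite{Courant1990} on $TZ \oplus T^\ast Z$ fails to satisfy the
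Jacobi identity, but it restricts to a Lie bracket on every Dirac structure. A
graded version of this fact was found by \cite{VYL2011}. They consider the
bundles
\begin{equation} \label{bundles}
	L_r := \ext^r(TZ) \oplus \ext^{n+1-r}(T^\ast Z), \qquad
	L := L_1 \oplus \cdots \oplus L_n,
\end{equation}
which carry a form-valued pairing, a wedge product and a \emph{multi-Courant
bracket}. Their main theorem states that the sections of $D \subset L$ form a
Gerstenhaber algebra, provided that each $D_r$ has constant rank, that $D$ is
maximally isotropic in every pair of degrees, and that $D$ is closed under the
bracket in every pair of degrees. Such a $D$ is called an \emph{integrable
multi-Dirac structure}.

\cite{Zambon2012} showed that $D$ is determined by $D_1$, which is a
\emph{higher-order Dirac structure}, that is, a Lagrangian and involutive
subbundle of $L_1$. He also showed that a higher-order Dirac structure extends
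to an integrable multi-Dirac structure if it is \emph{regular}, meaning that its
projection to $TZ$ has constant rank, and he suggested in a footnote that
regularity should not be needed. \cite{BMR2019} observed that the Lagrangian
condition excludes most higher Poisson structures, and they weakened it. The
corresponding graded theory is due to \cite{deLeon2024, deLeon2025}, and it
again rests on constant-rank conditions in all degrees.

In the present paper we determine when the Gerstenhaber algebra exists and,
for multi-Dirac structures, what it is locally. We show that isotropy and
involutivity in degree one suffice, with no condition of maximality or rank,
and that isotropy is in turn forced by the Jacobi identity
(Theorem~\ref{thm:main}). We use this to remove the regularity assumption from
Zambon's correspondence (Theorem~\ref{thm:regularity}). For $n \ge 2$, we then
show that there is just one family of singular local models, indexed by a
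function $f$ of $n+1$ variables, and that the Gerstenhaber algebra determines
and is determined by the contact class of $f$, once the dimension is fixed
(Theorem~\ref{thm:classification}). \cite{Zambon2012} had described the
individual fibers, the regular case and the case $\dim Z = n+1$.

\cite{VYL2011} also ask for a direct link between their Gerstenhaber algebra and
the $L_\infty$-algebras of observables of \cite{Rogers2012} and
\cite{Zambon2012}, which involve only the admissible forms of degree $n-1$. For
the graph of a closed form, \cite{Delgado2018} obtained an $L_\infty$-algebra on
Hamiltonian forms of all degrees from the Gerstenhaber algebra of multivector
fields; see also \cite{Richter2012}. Following the same pattern, we treat all
degrees and all isotropic involutive modules at once
(Theorem~\ref{thm:linfty}).

Several of our tools come from elsewhere. The technique of derived brackets is
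that of \cite{Kosmann2004}. The action of multivector fields by which we pass
from degree one to higher degrees is used by \cite{deLeon2024, deLeon2025}. Our
splitting result is modeled on those of \cite{Weinstein1983} for Poisson
structures and \cite{Blohmann2017} for Dirac structures, and like Blohmann we
split off one vector field at a time. The linear algebra that we take from
\cite{Zambon2012} is stated in Appendix~\ref{app:linear}.

\paragraph{Conventions.}

We let $Z$ be a smooth, connected manifold of dimension $m$, and we fix
$1 \le n \le m$. We write $\mathfrak{X}^r(Z)$ for the $r$-multivector fields,
$\Omega^p(Z)$ for the $p$-forms (zero if $p<0$), and $\Sec(\cdot)$ for the
sections of a bundle. Commutators of operators are graded. Our signs are those
of \cite{VYL2011} and are recalled in Appendix~\ref{app:lie}.

\section{The Graded Courant Bracket as a Derived Bracket} \label{sec:derived}

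In this section, we represent the sections of $L$ by operators on a
one-dimensional extension of the de Rham complex. The pairing then becomes a
commutator, and the identities that we need follow from those for commutators.

\paragraph{The Operations.}

For $r \ge 0$, put $E_r := \mathfrak{X}^r(Z) \oplus \Omega^{n+1-r}(Z)$. Unless
stated otherwise, $a = (\Gamma, \Sigma)$, $b = (\Gamma', \Sigma')$ and $c$ have
degrees $r$, $s$ and $t$. We write $\rho(a) := \Gamma$ for the \emph{anchor} and
$\sigma(a) := \Sigma$ for the form part. With
$R_\Gamma := \lie_\Gamma - \frac12 \dd \ii_\Gamma$, the pairing, the wedge
product and the multi-Courant bracket are
\begin{align}
	P(a,b) & := \ii_{\Gamma'} \Sigma - (-1)^{rs} \ii_\Gamma \Sigma', \notag \\
	a \wedge b & := \Big( \Gamma \wedge \Gamma', \,
		\tfrac12 \big( \ii_{\Gamma'} \Sigma
		+ (-1)^{rs} \ii_\Gamma \Sigma' \big) \Big), \label{operations} \\
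	\cour{a,b} & := \Big( [\Gamma, \Gamma'], \,
		(-1)^{(r-1)s} R_\Gamma \Sigma' + (-1)^s R_{\Gamma'} \Sigma \Big). \notag
\end{align}
Here $P$ is twice the pairing $\langle\!\langle \cdot, \cdot \rangle\!\rangle_-$
of \cite{VYL2011}, and the other two operations are theirs. By inspection,
$P(b,a) = -(-1)^{rs} P(a,b)$ and
\begin{equation} \label{symmetry}
	b \wedge a = (-1)^{rs} a \wedge b, \qquad
	\cour{b,a} = -(-1)^{(r-1)(s-1)} \cour{a,b}.
\end{equation}
We will also use the unsymmetrized operations
\[
	a \cdot b := (\Gamma \wedge \Gamma', \ii_{\Gamma'} \Sigma), \qquad
	a \circ b := \big( [\Gamma, \Gamma'], \,
		(-1)^{(r-1)s} \lie_\Gamma \Sigma' - \ii_{\Gamma'} \dd \Sigma \big),
\]
the second one for $r \ge 1$. They satisfy
\begin{equation} \label{comparison}
	a \wedge b = a \cdot b - \tfrac12 \big(0, P(a,b)\big), \qquad
	\cour{a,b} = a \circ b + \tfrac{(-1)^s}{2} \big(0, \dd P(a,b)\big).
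\end{equation}
Since $a \cdot b$ depends on $b$ only through $\rho(b)$, we write
$a \cdot Y := a \cdot (Y,0)$ for a multivector field $Y$. If $Y$ is a function,
this is ordinary multiplication.

\paragraph{Sections as Operators.}

Let $V := \Omega^\bullet(Z) \oplus \RR u$, where $u$ is a symbol of degree
$n+1$, and extend $\dd$ to $V$ by $\dd u = 0$. To $a \in E_r$ we associate the
operator $\hat a$ of degree $-r$ given by
\[
	\hat a \, \alpha := \ii_\Gamma \alpha \quad (\alpha \in \Omega^\bullet(Z)),
	\qquad \hat a \, u := \Sigma.
\]
The map $a \mapsto \hat a$ is injective. The operator $\ell_a := [\dd, \hat a]$
acts as $\lie_\Gamma$ on forms and sends $u$ to $\dd \Sigma$. Evaluating on
forms and on $u$, and using the Koszul identity \eqref{koszul}, we find
\begin{equation} \label{dictionary}
	\widehat{a \cdot b} = \hat b \, \hat a, \qquad
	\widehat{a \circ b} = (-1)^{(r-1)s} [\ell_a, \hat b].
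\end{equation}
Moreover, $[\hat b, \hat a]$ vanishes on forms and sends $u$ to $P(a,b)$. Hence
$\hat a$ and $\hat b$ commute if and only if $P(a,b) = 0$.

\begin{proposition} \label{prop:identities}
The product $a \cdot b$ is associative, and we have
\begin{align}
	P(a \cdot c, b) & = (-1)^{st} \, \ii_{\rho(c)} P(a,b), \label{plinear} \\
	a \circ (b \cdot c) & = (a \circ b) \cdot c
		+ (-1)^{(r-1)s} \, b \cdot (a \circ c) && (r \ge 1), \label{leibniz} \\
	a \circ (b \circ c) & = (a \circ b) \circ c
		+ (-1)^{(r-1)(s-1)} \, b \circ (a \circ c) && (r, s \ge 1). \label{jacobi}
\end{align}
\end{proposition}

\begin{proof}
Associativity follows from \eqref{dictionary}, and \eqref{plinear} follows from
\eqref{contraction}. For \eqref{leibniz}, multiply
\[
	[\ell_a, \hat c \, \hat b] = [\ell_a, \hat c] \, \hat b
	+ (-1)^{(r-1)t} \, \hat c \, [\ell_a, \hat b]
\]
by $(-1)^{(r-1)(s+t)}$ and use \eqref{dictionary}. Next, $[\dd, \ell_a] = 0$
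gives $\ell_{a \circ b} = (-1)^{(r-1)(s-1)} [\ell_a, \ell_b]$. We therefore
obtain \eqref{jacobi} when we multiply
\[
	\big[\ell_a, [\ell_b, \hat c]\big] = \big[[\ell_a, \ell_b], \hat c\big]
	+ (-1)^{(r-1)(s-1)} \big[\ell_b, [\ell_a, \hat c]\big]
\]
by $(-1)^{(r-1)(s-1) + (r+s)t}$.
\end{proof}

As in \cite{VYL2011}, products and brackets of degree greater than $n$ are set
to zero in $\Sec(L)$. In other words, $\Sec(L)$ is the quotient of
$\bigoplus_{r \ge 1} E_r$ by $\bigoplus_{r > n} E_r$. The latter space is an
ideal for all four operations, is stable under $a \mapsto a \cdot Y$, and is
orthogonal to $\bigoplus_{r \ge 1} E_r$. All of the identities above therefore
hold in $\Sec(L)$.

\paragraph{Gauge Transformations.}

For a closed $(n+1)$-form $B$, let
$\Phi_B(\Gamma, \Sigma) := (\Gamma, \Sigma + \ii_\Gamma B)$. On operators, this
is conjugation by the automorphism of $(V, \dd)$ which fixes all forms and sends
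$u$ to $u + B$. It preserves the pairing and all four operations.

\begin{lemma} \label{lem:straight}
Let $e = (X, \alpha) \in E_1$, with $X(z) \ne 0$ and $P(e,e) = 0$ near $z$. Then
there are a coordinate box centered at $z$, with a coordinate $y$, and a closed
form $B$ on this box such that $\Phi_B(e) = (\partial_y, 0)$.
\end{lemma}

\begin{proof}
Choose coordinates in which $X = \partial_y$. Since $P(e,e) = 2 \ii_X \alpha$,
the form $\alpha$ does not contain $\dd y$. Let $\beta$ be obtained by
integrating the coefficients of $\alpha$ from $0$ to $y$. Then
$\ii_X \beta = 0$ and $\ii_X \dd \beta = \lie_X \beta = \alpha$, so we may take
$B = -\dd \beta$.
\end{proof}

Nothing in this section uses the assumption $n \le m$.

\section{Gerstenhaber Algebras and Multi-Dirac Structures}

In this section, we prove the main result of the paper
(Theorem~\ref{thm:main}) and apply it to multi-Dirac structures.

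\begin{definition}
A \textbf{submodule} is a graded $C^\infty(Z)$-submodule
$G = G_1 \oplus \cdots \oplus G_n$ of $\Sec(L)$. It is \textbf{isotropic} if $P$
vanishes on it, and \textbf{involutive} if it is closed under
$\cour{\cdot,\cdot}$. It is a \textbf{Gerstenhaber subalgebra} if it is closed
under $\wedge$ and $\cour{\cdot,\cdot}$, the product $\wedge$ is associative on
$G$, and the graded Leibniz and Jacobi identities \eqref{leibniz} and
\eqref{jacobi} hold on $G$ with $\wedge$ and $\cour{\cdot,\cdot}$ in place of
$\cdot$ and $\circ$.
\end{definition}

The remaining axioms of a Gerstenhaber algebra always hold, by
\eqref{symmetry}. For a submodule $G$, we let $U_G \subset Z$ be the open set of
points at which some vector field in $\rho(G_1)$ is nonzero. For a set
$\mathcal{S}$ of homogeneous sections of $L$, we let $\gen{\mathcal{S}}$ be the
submodule of finite sums of sections $a \cdot Y$, with $a \in \mathcal{S}$,
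$Y \in \mathfrak{X}^t(Z)$ and $t \ge 0$.

\paragraph{Necessity of Isotropy.}

We first show that the Jacobi identity forces the pairing to vanish.

\begin{lemma} \label{lem:necessity}
Let $G$ be an involutive submodule. Suppose that $\cour{\cdot,\cdot}$ satisfies
the Jacobi identity on $G$ whenever two of the arguments lie in $G_1$. Then
$P(a,b) = 0$ on $U_G$ for all homogeneous $a, b \in G$.
\end{lemma}

\begin{proof}
Fix $e = (X, \alpha) \in G_1$ and let $U$ be the set where $X \neq 0$. We prove
the claim on $U$ in three steps.

\emph{Step 1: if $(0, \gamma) \in G_s$, then $q := \ii_X \gamma$ vanishes on
$U$.} For any $e' \in G_1$ with anchor $Y$, we have
$\cour{e', (0,\gamma)} = (0, R_Y \gamma)$. The Jacobi identity for $e$, $e'$ and
$(0,\gamma)$ thus says that $\gamma$ is annihilated by
\[
	[R_X, R_Y] - R_{[X,Y]} = -\tfrac12 \dd \ii_{[X,Y]}
	+ \tfrac14 \dd \left( \ii_X \dd \ii_Y - \ii_Y \dd \ii_X \right).
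\]
Take $e' = he$ for a function $h$. Then $\ii_{[X,Y]} \gamma = X(h) q$, and since
$\ii_X q = 0$,
\[
	(\ii_X \dd \ii_Y - \ii_Y \dd \ii_X) \gamma = \ii_X (\dd h \wedge q) = X(h) q.
\]
Hence $\dd (X(h) q) = 0$. The same holds with $g \gamma$ in place of $\gamma$,
so that $\dd g \wedge X(h) q = 0$ for all functions $g$ and $h$. As $q$ has
degree $n - s < m$, it vanishes on $U$.

\emph{Step 2: if $b \in G_s$, then $p := P(b, e)$ vanishes on $U$.} From
\eqref{operations} we obtain
\begin{equation} \label{anomaly}
	\cour{e, gb} = g \cour{e, b} + X(g) \, b - \tfrac12 (0, \dd g \wedge p).
\end{equation}
Thus $(0, \dd g \wedge p) \in G_s$ for all $g$. By Step 1,
$\ii_X (\xi \wedge p) = 0$ for every covector $\xi$ at a point of $U$. Choosing
$\xi(X) = 1$ gives $p = \xi \wedge \ii_X p$, while $\xi \wedge \ii_X p = 0$
whenever $\xi(X) = 0$. Now $\ii_X p$ lies in the exterior algebra of the
annihilator of $X$. This annihilator has dimension $m-1$, and $\ii_X p$ has
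degree $n - s - 1 \le m - 2$. It follows that $\ii_X p = 0$, and so $p = 0$.

\emph{Step 3: the general case.} We may assume that $r + s \le n+1$, so that
$\cour{a,b}$ is not truncated. By Step 2, $P(e,e) = 0$ on $U$. We work near a
point $z \in U$ and use Lemma~\ref{lem:straight} to arrange that
$e = (\partial_y, 0)$. Step 2 then says that $\ii_X$ annihilates the form part
of every element of $G$. Denoting $\lie_X$ by a dot, we find
\[
	\ii_X R_\Gamma \Sigma'
	= \tfrac12 \lie_X \ii_\Gamma \Sigma' - \ii_\Gamma \dot\Sigma'
	= \tfrac12 \big( \ii_{\dot\Gamma} \Sigma' - \ii_\Gamma \dot\Sigma' \big),
\]
and likewise with $a$ and $b$ exchanged. Since $\cour{a,b} \in G$, this gives
\[
	0 = \ii_X \sigma(\cour{a,b})
	= \tfrac{(-1)^s}{2} \big( P(a, \dot b) - P(\dot a, b) \big).
\]
Replacing $b$ by $gb$, we conclude that $X(g) P(a,b) = 0$ for all $g$. Hence
$P(a,b)$ vanishes at $z$.
\end{proof}

\paragraph{The Gerstenhaber Criterion.}

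In the following theorem, no submodule is assumed to have constant rank, to be
finitely generated, or to be maximal in any sense.

\begin{theorem} \label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $G$ be a submodule which is closed under $\wedge$ and
$\cour{\cdot,\cdot}$. If $G$ is isotropic, then it is a Gerstenhaber subalgebra.
If $U_G$ is dense, the converse holds as well.
\item Let $\mathcal{S}$ be a set of homogeneous sections of $L$ with
$P(a,b) = 0$ for all $a, b \in \mathcal{S}$. Then $\gen{\mathcal{S}}$ is
isotropic. It is a Gerstenhaber subalgebra if and only if
$\cour{a,b} \in \gen{\mathcal{S}}$ for all $a, b \in \mathcal{S}$.
\item A $C^\infty(Z)$-submodule $A$ of $\Sec(L_1)$ is the degree-one part of a
Gerstenhaber subalgebra if and only if it is isotropic and involutive. In that
case, $\gen{A}$ is such a subalgebra.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) On an isotropic submodule, $\wedge$ and $\cour{\cdot,\cdot}$ agree with
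$\cdot$ and $\circ$ by \eqref{comparison}, so the axioms follow from
Proposition~\ref{prop:identities}. The converse follows from
Lemma~\ref{lem:necessity} by continuity.

(2) By \eqref{plinear} and the graded antisymmetry of $P$, the submodule
$\gen{\mathcal{S}}$ is isotropic. By associativity it is stable under
$a \mapsto a \cdot Y$, and hence closed under $a \wedge b = a \cdot \rho(b)$.
The condition on brackets is clearly necessary. Assume that it holds. By (1), it
remains to show that $\gen{\mathcal{S}}$ is closed under $\circ$. Equation
\eqref{leibniz} gives
\[
	a \circ (b \cdot Y) = (a \circ b) \cdot Y
	+ (-1)^{(r-1)s} \, b \cdot [\Gamma, Y].
\]
Therefore $a \circ \mathcal{S} \subset \gen{\mathcal{S}}$ implies
$a \circ \gen{\mathcal{S}} \subset \gen{\mathcal{S}}$. This applies to every
$a \in \mathcal{S}$. On $\gen{\mathcal{S}}$ the operation $\circ$ is graded
anticommutative, by \eqref{symmetry} and \eqref{comparison}. We thus have
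$a \circ \mathcal{S} \subset \gen{\mathcal{S}}$ for every homogeneous
$a \in \gen{\mathcal{S}}$, and we apply the same implication once more.

(3) The degree-one part of $\gen{A}$ is $A$, so sufficiency follows from (2).
Conversely, let $A = G_1$ for a Gerstenhaber subalgebra $G$. Then $A$ is
involutive. The pairing of two elements of $A$ vanishes on $U_G$ by
Lemma~\ref{lem:necessity}, and it vanishes outside $U_G$ because both anchors
are zero there.
\end{proof}

The first sentence of conclusion (1) contains the theorem of \cite{VYL2011},
which is the case $G = \Sec(D)$. We will see in Section~\ref{sec:examples} that
the density assumption in the converse cannot be omitted.

\paragraph{Multi-Dirac Structures Without Regularity.}

For a subbundle $D_r \subset L_r$, let $(D_r)^{\perp,s} \subset L_s$ be its
fiberwise orthogonal complement with respect to $P$. A \emph{multi-Dirac
structure} is a family of subbundles $D_r \subset L_r$ with
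$(D_r)^{\perp,s} = D_s$ for $r + s \le n+1$. It is \emph{integrable} if
$\Sec(D)$ is involutive. A subbundle $D_1 \subset L_1$ is \emph{Lagrangian} if
$(D_1)^{\perp,1} = D_1$. In that case we let $\kappa(z)$ be the codimension of
$\rho(D_1(z))$ in $T_z Z$. By Proposition~\ref{prop:zambon}, either
$\kappa(z) = 0$ or $\kappa(z) \ge n$.

\begin{theorem} \label{thm:regularity}
Let $D_1 \subset L_1$ be a Lagrangian subbundle and put
$D_r := (D_1)^{\perp,r}$.
\begin{enumerate}
\item If $n \ge 2$, then $\kappa$ is constant or takes only the values $0$ and
$n+1$.
\item The $D_r$ are subbundles, they form a multi-Dirac structure $D$, and
$\Sec(D) = \gen{\Sec(D_1)}$.
\item The following are equivalent: $D_1$ is involutive; $D$ is integrable;
$\Sec(D)$ is a Gerstenhaber subalgebra.
\end{enumerate}
In particular, $D \mapsto D_1$ is a bijection from the integrable multi-Dirac
structures onto the higher-order Dirac structures.
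\end{theorem}

\begin{proof}
By \eqref{fiber}, we have at every point
\begin{equation} \label{rank}
	\dim D_r = \binom{m}{r} - \binom{\kappa}{r} + \binom{\kappa}{n+1-r}.
\end{equation}
As in \citet[Cor.~3.10]{Zambon2012}, the case $r = 1$ shows that
$\delta(\kappa) := \binom{\kappa}{n} - \kappa$ is constant on $Z$. For
$\kappa \ge n \ge 2$ we have
$\delta(\kappa+1) - \delta(\kappa) = \binom{\kappa}{n-1} - 1 > 0$, while
$\delta(0) = \delta(n+1) = 0$. This proves (1).

For both $\kappa = 0$ and $\kappa = n+1$, the last two terms in \eqref{rank}
cancel. By (1), the dimension of $D_r$ is therefore constant if $n \ge 2$, and
for $n = 1$ this is assumed. As $D_r$ is the kernel of a smooth bundle map
$L_r \to D_1^\ast \otimes \ext^{n-r}(T^\ast Z)$, it is a subbundle. By
Proposition~\ref{prop:zambon}, $D$ is a multi-Dirac structure. In the notation
of \eqref{fiber},
\[
	(X, \ii_X \omega + \xi) \cdot Y
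	= (X \wedge Y, \, \ii_{X \wedge Y} \omega + \ii_Y \xi)
\]
for $Y \in \ext^{r-1}(T_z Z)$. The forms $\ii_Y \xi$ span
$\ext^{n+1-r} S^\circ$, because $S^\circ$ is zero or has dimension at least $n$.
Hence the product is a bundle map from $D_1 \otimes \ext^{r-1}(TZ)$ onto $D_r$.
It is then also onto on sections, which proves (2).

If $D_1$ is involutive, then $\Sec(D)$ is a Gerstenhaber subalgebra by (2) and
Theorem~\ref{thm:main}. This implies that $D$ is integrable, which implies that
$D_1$ is involutive.
\end{proof}

Note also that if $D$ is integrable and $\rho(D_1) \ne 0$ on a dense set, then
$\Sec(D)$ is a \emph{maximal} Gerstenhaber subalgebra. Indeed, a Gerstenhaber
subalgebra containing it is isotropic by Theorem~\ref{thm:main}, and so is
orthogonal to $D_1$.

\section{Local Geometry of Multi-Dirac Structures}

In this section, we classify the germs of the Gerstenhaber algebras $\Sec(D)$
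for $n \ge 2$. We use coordinates
$(x^1, \ldots, x^\kappa, y^1, \ldots, y^k)$, where $\kappa + k = m$.

\paragraph{A Splitting Theorem.}

The first step does not require the Lagrangian condition, and so it also applies
to the structures of \cite{BMR2019}.

\begin{proposition} \label{prop:splitting}
Let $A \subset L_1$ be an isotropic, involutive subbundle and let
$k = \dim \rho(A(z))$. There are coordinates $(x,y)$ on a box $N \times N'$
centered at $z$, and a closed $(n+1)$-form $B$ on this box, such that
\[
	\Phi_B(A) = \Span \{ (\partial_{y^1}, 0), \ldots, (\partial_{y^k}, 0) \}
	\oplus A_N.
\]
Here $A_N$ is an isotropic, involutive subbundle of
$TN \oplus \ext^n(T^\ast N)$ whose anchor vanishes at the origin, extended so as
to be independent of $y$.
\end{proposition}

\begin{proof}
We use induction on $k$, allowing manifolds of any dimension. For $k = 0$ there
is nothing to prove. If $k > 0$, then by Lemma~\ref{lem:straight} we may assume
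that $e = (\partial_y, 0)$ is a section of $A$. We have $A = \RR e \oplus A'$,
where $A'$ consists of the $(X, \alpha) \in A$ with $\dd y(X) = 0$. By isotropy,
these satisfy $\ii_{\partial_y} \alpha = 0$. Thus $A'$ is a family, depending on
$y$, of subbundles of $TZ' \oplus \ext^n(T^\ast Z')$, where $Z'$ is the slice
$y = 0$. Since
\[
	\cour{e, (X, \alpha)} = (\lie_{\partial_y} X, \lie_{\partial_y} \alpha),
\]
the sections of $A'$ are stable under differentiation in $y$. Along a $y$-line,
a frame $F$ of $A'$ therefore satisfies a linear equation $\dot F = FC$, so that
its span is constant. Hence $A'$ is independent of $y$. It is isotropic and
involutive on $Z'$, and its anchor has rank $k-1$ at $z$. We apply the induction
hypothesis to it and pull the resulting closed form back to the box. The gauge
transformation by this form fixes $e$.
\end{proof}

\paragraph{The Local Models.}

Let $I_r \subset \ext^r(T\RR^m)$ be the part of degree $r$ of the ideal
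generated by the $\partial_{y^j}$. Let $\Xi_r$ be the $r$-th exterior power of
the span of the $\partial_{x^i}$, and let $\Theta^p$ be the $p$-th exterior
power of the span of the $\dd x^i$. For $\kappa = 0$ or $\kappa \ge n$, we put
\[
	D^{(\kappa)}_r := I_r \oplus \Theta^{n+1-r}.
\]
For $\kappa = n+1$ and any smooth function $f(x)$, we put
\[
	D^f_r := \{ (Y + f \Gamma, \, \ii_\Gamma \theta) \mid
	Y \in I_r, \ \Gamma \in \Xi_r \}, \qquad
	\theta := \dd x^1 \wedge \cdots \wedge \dd x^{n+1}.
\]
Thus $D^f$ is the graph of $\theta / f$ where $f \neq 0$, and it equals
$D^{(n+1)}$ where $f = 0$.

All of these are integrable multi-Dirac structures. Indeed, their degree-one
parts are Lagrangian subbundles, with the stated complements, by
Proposition~\ref{prop:zambon}. By Theorem~\ref{thm:regularity}, we only have to
check involutivity in degree one. The bundle $D^{(\kappa)}_1$ has a frame with
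constant coefficients. The brackets of this frame vanish, so
Theorem~\ref{thm:main} applies. The bundle $D^f_1$ is then involutive on the
interior of $\{f = 0\}$. It is also involutive on $\{f \neq 0\}$, where it is
the gauge transform of $T\RR^m$ by the closed form $\theta / f$. The union of
these two open sets is dense, so $D^f_1$ is involutive everywhere.

\paragraph{The Classification.}

Let $D$ and $D'$ be integrable multi-Dirac structures of degree $n$ near points
$z \in Z$ and $z' \in Z'$. We say that their Gerstenhaber algebras are
\emph{locally isomorphic} if there is a germ of a graded vector bundle
isomorphism $D \to D'$, covering a germ of a diffeomorphism
$(Z,z) \to (Z',z')$, which preserves $\wedge$ and $\cour{\cdot,\cdot}$. Two
function germs $f, f'$ at $0 \in \RR^{n+1}$ are \emph{contact equivalent} if
$f' \circ \psi = hf$, where $\psi$ is a germ of a diffeomorphism fixing $0$ and
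$h(0) \ne 0$.

\begin{theorem} \label{thm:classification}
Let $n \ge 2$.
\begin{enumerate}
\item Let $D$ be an integrable multi-Dirac structure and $\kappa = \kappa(z)$.
In suitable coordinates centered at $z$, a gauge transform of $D$ is equal to
$D^{(\kappa)}$ if $\kappa \neq n+1$, and to $D^f$ for some $f$ with $f(0) = 0$
if $\kappa = n+1$.
\item The Gerstenhaber algebras of $(D, z)$ and $(D', z')$ are locally
isomorphic if and only if $m = m'$, $\kappa = \kappa'$ and, in the case
$\kappa = n+1$, the germs $f$ and $f'$ are contact equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) It suffices to identify $D_1$, to which we apply
Proposition~\ref{prop:splitting}. The fiber $A_N(0)$ is contained in
$\ext^n(T_0^\ast N)$, since its anchor vanishes. It is equal to this space by
\eqref{fiber}, since $\Phi_B(D_1)$ is Lagrangian. After shrinking $N$, the
bundle $A_N$ is therefore the graph of a bundle map $\ext^n(T^\ast N) \to TN$.

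If $\kappa = 0$, we are done. If $\kappa \neq 0, n+1$, then the rank of the
anchor is constant by Theorem~\ref{thm:regularity}, so the bundle map is zero.
If $\kappa = n+1$, we can write $A_N = \{ (MX, \ii_X \theta) \mid X \in TN \}$
for an endomorphism $M$ of $TN$. Isotropy gives $\ii_{X \wedge MX} \theta = 0$,
that is, $X \wedge MX = 0$ for all $X$. Hence $M$ is multiplication by a
function $f$, and $f(0) = 0$.

(2) Gauge transformations are isomorphisms, so we may assume that $D$ and $D'$
are local models. Suppose that an isomorphism covering $\varphi$ is given, so
that $m = m'$. For sections $e, b$ of $D_1$, equation \eqref{anomaly} reads
$\cour{e, gb} = g \cour{e,b} + \rho(e)(g) \, b$. Since $D_1 \neq 0$, the
isomorphism must intertwine the anchors of $D_1$ and $D_1'$. In particular,
$\kappa = \kappa'$.

Now let $\kappa = n+1$. In the obvious frames, the anchor of $D_1^f$ is the
diagonal matrix with $k$ entries $1$ and $n+1$ entries $f$. The ideal of germs
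generated by its minors of size $k+1$ is $(f)$, and this ideal does not depend
on the frames. Hence $(f' \circ \varphi) = (f)$. The derivative of $\varphi$ at
$0$ preserves the image of the anchor, which is the span of the
$\partial_{y^j}$. The $x$-component $\psi(x)$ of $\varphi(x,0)$ is therefore a
germ of a diffeomorphism. Restricting to $y = 0$, we find that $f' \circ \psi$
and $f$ generate the same ideal. In a local ring, two generators of a principal
ideal differ by a unit, so $f$ and $f'$ are contact equivalent.

For the converse, only the case $\kappa = n+1$ needs an argument. The pullback
of $D^{f'}$ under $(x,y) \mapsto (\psi(x), y)$ is the model for the function
$(f' \circ \psi) / \det T\psi$. We may thus assume that $f' = hf$, with $h(x)$
nowhere zero. The map
\[
	\Psi(\Gamma, \Sigma) := (\Gamma, h \Sigma)
\]
is a bundle isomorphism $D^{hf} \to D^f$ which preserves $\wedge$. For sections
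$a, b$ of $D^{hf}$, both $\Psi \cour{a,b}$ and $\cour{\Psi a, \Psi b}$ are
sections of $D^f$ with anchor $[\Gamma, \Gamma']$. They agree on $\{f \neq 0\}$,
because the anchor of $D^f$ is injective there. On the interior of $\{f = 0\}$,
all anchors lie in $I_\bullet$ and all form parts in $\Theta^\bullet$, so that
\[
	\sigma(\cour{a,b}) = -(-1)^{(r-1)s + r} \, \ii_\Gamma \dd \Sigma'
	- \ii_{\Gamma'} \dd \Sigma.
\]
The forms $\dd h \wedge \Sigma$ and $\dd h \wedge \Sigma'$ lie in
$\Theta^\bullet$ and are annihilated by $I_\bullet$. The two sections therefore
agree on this set as well, and by continuity they agree everywhere.
\end{proof}

\section{Examples} \label{sec:examples}

\paragraph{Different Algebras With the Same Leaves.}

Let $n \ge 2$ and $f_j := (x^1)^j$ for $j \ge 1$. The structures $D^{f_j}$ all
have the same singular distribution $\rho(D_1)$. The order of vanishing is a
contact invariant, so no two of their Gerstenhaber algebras are locally
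isomorphic at the origin. None of these structures is regular.

\paragraph{An Algebra of Nonconstant Rank.}

Let $n = 4$ and $Z = \RR^8 \times \RR^k$. Writing $\dd x^{1234}$ for
$\dd x^1 \wedge \cdots \wedge \dd x^4$, and so on, put
\[
	\alpha := \dd x^{1234} + \dd x^{5678} + x^1 \, \dd x^{1256}.
\]
The set $\mathcal{S}$ consisting of $(0, \alpha)$ and the
$(\partial_{y^j}, 0)$ is isotropic and has vanishing brackets. It spans a higher
Dirac structure in the weak sense of \cite{BMR2019}, which is not Lagrangian.
By Theorem~\ref{thm:main}, $\gen{\mathcal{S}}$ is a Gerstenhaber algebra. Its
part of degree three is not the space of sections of a subbundle: the
contractions of $\alpha$ with bivectors span a space of dimension $12$ where
$x^1 = 0$, and of dimension $16$ elsewhere.

\paragraph{An Algebra Which Is Not Isotropic.}

Let $n = 3$ and $G = \Sec(L_2 \oplus L_3)$. All products and all iterated
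brackets vanish for reasons of degree, so $G$ is a Gerstenhaber subalgebra.
However, $P$ does not vanish on $L_2 \times L_2$. Here $U_G$ is empty.

\section{The Multi-Poisson Bracket and $L_\infty$-Algebras}

In this section, $G$ is any isotropic, involutive submodule, for instance
$\Sec(D)$ or the algebra $\gen{A}$ of Theorem~\ref{thm:main}. We show that the
form parts of the products in $G$ are the brackets of an $L_\infty$-algebra.
Products and brackets are now computed in $\bigoplus_{r \ge 1} E_r$, without
truncation, since the function-valued brackets come from products of degree
$n+1$. For $a_i \in G_{r_i}$, equations \eqref{comparison}, \eqref{dictionary}
and \eqref{plinear} give
\begin{equation} \label{formpart}
	\sigma(a_k \wedge \cdots \wedge a_1) = \hat a_1 \cdots \hat a_k \, u,
\end{equation}
and the operators $\hat a_i$ commute in the graded sense. For
$J \subset \{1, \ldots, k\}$, we let $\epsilon(J)$ be the Koszul sign for moving
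the arguments indexed by $J$ to the front.

\begin{lemma} \label{lem:cartan}
Let $k \ge 2$, and let $a_i \in G_{r_i}$ satisfy $\dd \sigma(a_i) = 0$ for
$i = 1, \ldots, k$. Then
\[
	\dd \, \hat a_1 \cdots \hat a_k \, u
	= \sum_{i<j} \epsilon(\{i,j\}) \, [\ell_{a_i}, \hat a_j]
	\prod_{l \neq i,j} \hat a_l \, u,
\]
where the product is taken in increasing order.
\end{lemma}

\begin{proof}
We move $\dd$ to the right until it reaches $u$, and then do the same with each
$\ell_{a_i}$ that appears. As $\dd u = 0$ and $\ell_{a_i} u = 0$, one term
remains for each pair $i < j$. In this term $\hat a_i$ is omitted and
$\hat a_j$ is replaced by $[\ell_{a_i}, \hat a_j]$. Its sign is
$(-1)^{v + (r_i - 1) w}$, where $v = \sum_{l<i} r_l$ and
$w = \sum_{i<l<j} r_l$.

Up to sign, $[\ell_{a_i}, \hat a_j]$ is the operator of $a_i \circ a_j$. This
element lies in $G$ or has degree greater than $n$, and in either case it is
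orthogonal to $G$. Its operator can thus be moved to the front, at the cost of
the sign $(-1)^{(r_i + r_j - 1)(v + w)}$. The total sign is
$(-1)^{(r_i + r_j) v + r_j w} = \epsilon(\{i,j\})$.
\end{proof}

Following \cite{VYL2011}, we call an $(n-r)$-form $\alpha$ \emph{admissible} if
$\dd \alpha = \sigma(a)$ for some $a \in G_r$, and we say that $a$ is
\emph{associated} to $\alpha$. Let $\mathcal{A}^{n-r}$ be the space of these
forms. We put $W := W_1 \oplus \cdots \oplus W_n$, where $W_r$ is the complex
\[
	\Omega^0(Z) \xrightarrow{\ \dd\ } \cdots \xrightarrow{\ \dd\ }
	\Omega^{n-r-1}(Z) \xrightarrow{\ \dd\ } \mathcal{A}^{n-r}.
\]
A $p$-form in $W$ is given the degree $p - n$. We refer to the elements of the
last term of $W_r$ as \emph{top} elements. Let $\mu_1$ be the differential of
$W$, which is zero on top elements. For $k \ge 2$ and top elements
$\alpha_i \in W_{r_i}$, with associated sections $a_i$, we define
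\begin{equation} \label{brackets}
	\mu_k(\alpha_1, \ldots, \alpha_k)
	:= -\sigma(a_k \wedge \cdots \wedge a_1) \in W_{r_1 + \cdots + r_k - k + 1}.
\end{equation}
This is a form of degree $n + 1 - \sum r_i$, and it is read as zero if that
degree is negative. For $k \ge 2$, we let $\mu_k$ vanish whenever one of its
arguments lies below the top. Up to a sign which depends on the degrees, $\mu_2$
is the multi-Poisson bracket of \cite{VYL2011}.

\begin{theorem} \label{thm:linfty}
The maps $\mu_k$ are well defined, graded symmetric and of degree one. For all
$k \ge 1$ and all homogeneous $\alpha_1, \ldots, \alpha_k \in W$, they satisfy
\begin{equation} \label{linfty}
	\sum_{\emptyset \neq J \subset \{1, \ldots, k\}} \epsilon(J) \,
	\mu_{k - |J| + 1} \big( \mu_{|J|}(\alpha_J), \alpha_{J^c} \big) = 0.
\end{equation}
That is, $W$ is an $L_\infty$-algebra, in the graded symmetric convention.
\end{theorem}

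\begin{proof}
In \eqref{formpart}, any $\hat a_i$ can be moved next to $u$. Hence
\eqref{brackets} depends on $a_i$ only through $\hat a_i u = \dd \alpha_i$. Both
$\alpha_i$ and $\hat a_i$ have degree $-r_i$, so $\mu_k$ is graded symmetric.
Its value has degree $1 - \sum r_i$ and lies $k-2$ steps below the top. For
$k = 2$ and $r_1 + r_2 \le n+1$, Lemma~\ref{lem:cartan} shows that this value is
admissible, and that the section $b \in G$ with
\begin{equation} \label{associated}
	\hat b = -[\ell_{a_1}, \hat a_2]
\end{equation}
is associated to it.

For $k = 1$, equation \eqref{linfty} says that $\mu_1^2 = 0$. Let $k \ge 2$, and
suppose first that some $\alpha_l$ lies below the top. Every term with
$J \neq \{l\}$ then vanishes by definition. So does the term with $J = \{l\}$,
since $\dd \alpha_l$ either lies below the top or has $0$ as an associated
section.

Suppose now that all $\alpha_i$ are top elements. The terms with $|J| = 1$
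vanish. If $k = 2$, the remaining term $\mu_1 \mu_2(\alpha_1, \alpha_2)$
vanishes as well. Let $k \ge 3$. We may assume that $\sum r_i \le n+2$, since
otherwise \eqref{linfty} is an identity between forms of negative degree. Then
$r_i + r_j \le n+1$ for all $i < j$. The terms with $3 \le |J| < k$ vanish,
because the inner bracket lies below the top. The term with $|J| = k$ is
$-\dd \, \hat a_1 \cdots \hat a_k u$. By \eqref{associated}, the term with
$J = \{i,j\}$ is
\[
	\epsilon(\{i,j\}) \, [\ell_{a_i}, \hat a_j]
	\prod_{l \neq i,j} \hat a_l \, u.
\]
These terms add up to zero by Lemma~\ref{lem:cartan}.
\end{proof}

The summand $W_1$ is closed under all brackets. On it, \eqref{brackets} reads
$-\ii_{X_1} \cdots \ii_{X_{k-1}} \dd \alpha_k$, where $X_i = \rho(a_i)$. Up to
conventions for signs and degrees, this is the $L_\infty$-algebra of
\cite{Zambon2012}, and that of \cite{Rogers2012} in the multisymplectic case.
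Their higher brackets are thus the images under $\sigma$ of the Gerstenhaber
products.

The map $\sigma$ cannot be left out of this description. On $\RR^{n+1}$ with
$n \ge 2$, the graphs of the zero form and of the volume form are gauge
equivalent, so their Gerstenhaber algebras are isomorphic. For the first, all
$\mu_k$ with $k \ge 2$ vanish. For the second, the top cohomology of $W_1$ is
the nonabelian Lie algebra of divergence-free vector fields. The two
$L_\infty$-algebras are therefore not quasi-isomorphic.

\section{Outlook and Future Work}

We close with three questions which our results leave open.

\begin{itemize}
\item Theorem~\ref{thm:classification} is local. A global classification would
have to describe how the models $D^f$ can be glued along the singular set.

\item Proposition~\ref{prop:splitting} reduces the local study of the structures
of \cite{BMR2019} to that of isotropic, involutive subbundles near a zero of the
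anchor. We have determined these only in the Lagrangian case.

\item We have not defined a multiplication on $W$. It would be interesting to
know whether $W$ embeds naturally into an algebra in which a Leibniz identity
holds up to homotopy.
\end{itemize}

\appendix

\section{Identities for Multivector Fields} \label{app:lie}

We use the conventions of \citet[Appendix~A]{VYL2011}. Let $\Gamma$ and
$\Gamma'$ have degrees $r$ and $s$. Contraction with a function is
multiplication, and
\begin{equation} \label{contraction}
	\ii_{\Gamma \wedge \Gamma'} = \ii_{\Gamma'} \ii_\Gamma
	= (-1)^{rs} \, \ii_\Gamma \ii_{\Gamma'}.
\end{equation}
The Lie derivative is $\lie_\Gamma := \dd \ii_\Gamma - (-1)^r \ii_\Gamma \dd$.
The Schouten-Nijenhuis bracket is characterized by the \emph{Koszul identity}
\begin{equation} \label{koszul}
	\ii_{[\Gamma, \Gamma']} = (-1)^{(r-1)s} \lie_\Gamma \ii_{\Gamma'}
	- \ii_{\Gamma'} \lie_\Gamma.
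\end{equation}

\section{Lagrangian Subspaces} \label{app:linear}

The following statements are Proposition~3.8, Corollary~3.9, Lemma~4.3 and
Proposition~4.2 of \cite{Zambon2012}, where multi-Dirac structures which need
not be integrable are called almost multi-Dirac structures. We write $S^\circ$
for the annihilator of a subspace $S$.

\begin{proposition}[Zambon] \label{prop:zambon}
Let $T$ be a finite-dimensional vector space, let $S \subset T$ have codimension
$0$ or at least $n$, and let $\omega \in \ext^{n+1} T^\ast$. For
$1 \le r \le n$, put
\begin{equation} \label{fiber}
	K_r := \big\{ (\Gamma, \ii_\Gamma \omega + \xi) \mid
	\Gamma \in S \wedge \ext^{r-1} T, \ \xi \in \ext^{n+1-r} S^\circ \big\}.
\end{equation}
Then $K_1$ is a Lagrangian subspace of $T \oplus \ext^n T^\ast$, every
Lagrangian subspace is of this form, and $(K_1)^{\perp,r} = K_r$.

Furthermore, if $D_1 \subset L_1$ is a Lagrangian subbundle for which the
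complements $(D_1)^{\perp,r}$, $1 \le r \le n$, are subbundles, then these form
a multi-Dirac structure.
\end{proposition}

\end{document}
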